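\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\TP}{TP}

\begin{document}

\title[Uniqueness and stability of the location of the maximum]{On uniqueness and stability of the location of the maximum of a stochastic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pimentel proved that a continuous process on a compact interval, with an integrable maximum, has an almost surely unique maximizer exactly when its expected maximum under a linear tilt is differentiable at zero. We find the exact tail condition under which this criterion extends to unbounded domains. Under any weaker one, the laws of the tilted maxima do not determine uniqueness. We then make the criterion quantitative: we obtain the best possible bound on the probability of a near tie in terms of the expected maximum, and we identify the Laplacian of the expected maximum. For a stationary field minus a parabola on $\R^d$ we show, with no moment assumption, that the field stays below $M-c|z-Z|^2$ with probability at least $(1-c)^d$, where $M$ is the maximum and $Z$ its location. This is optimal, and equality holds for the Airy process and for Brownian motion.
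\end{abstract}

\maketitle

\section{Introduction}

By a process we mean a random upper semicontinuous function $X:\R^d\to[-\infty,\infty)$ which is not identically $-\infty$.\footnote{The probability space is complete and $-X$ is a normal integrand \cite[Chapter 14]{RoWe}, so the quantities below are jointly measurable in the sample point and in $a$. A process indexed by a closed subset of $\R^d$ is extended by $-\infty$.} For $a\in\R^d$ put
$$X^a(z):=X(z)+a\cdot z\,,\qquad M^a:=\sup_{z}X^a(z)\,,$$
and let $\arg\max(X^a)$ be the set where the supremum is attained. When this set is nonempty and compact, $Z^a$ denotes its lexicographically smallest point. We omit the superscript when $a=0$. We are interested in the property
\begin{equation}\label{unique}
\arg\max(X)=\{Z\}\quad\mbox{almost surely},
\end{equation}
and in the amount by which $Z$ beats its competitors.

Pimentel \cite[Theorem 1]{Pi} proved that, if $X$ is continuous on a compact interval and $\E|M|<\infty$, then \eqref{unique} holds if and only if $a\mapsto\E M^a$ is differentiable at $0$, and that the derivative is then $\E Z$. L\'opez and Pimentel \cite{LoPi} extended this to c\`adl\`ag paths, to monotone perturbations and to continuous fields on compact subsets of $\R^d$. Upper semicontinuous paths are treated in \cite[Proposition 5]{Pi2}. All these results are qualitative, and they need a compact index set and an integrable maximum. Sufficient conditions of other kinds can be found in \cite{Cox,KiPo}.

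Our first two theorems determine how far the criterion extends.

\begin{theo}\label{theo:crit}
Let $\phi:\R\to\R$ be convex and $C^1$, with $\phi'>0$, and set $\phi(\infty)=\infty$. Assume that $M<\infty$ a.s. and that
\begin{equation}\label{L1}
\E\big(\phi(M^a)-\phi(M)\big)_+<\infty\quad\mbox{for all $a$ near $0$}.
\end{equation}
Then $\arg\max(X)$ is a.s. nonempty and compact, and
\begin{equation}\label{mphi}
m_\phi(a):=\E\big(\phi(M^a)-\phi(M)\big)=\int_\R\phi'(x)\big(\P(M^a>x)-\P(M>x)\big)\,dx
\end{equation}
is finite near $0$. It is differentiable at $0$ if and only if \eqref{unique} holds, and then $\nabla m_\phi(0)=\E(\phi'(M)Z)$.
\end{theo}

For $\phi(x)=x$ we write $m(a):=\E(M^a-M)$. In this case \eqref{L1} is automatic on a bounded index set. The choice $\phi(x)=\log(1+e^x)$ covers every process with $\E(M^a)_+<\infty$ near $0$. The proof is that of \cite{Pi}, combined with the usual rule for differentiating the mean of a convex function \cite{Be}. For finite index sets, S{\o}rensen and Fosgerau \cite{SoFo} already avoid moment assumptions by subtracting $M$.

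Thus, under \eqref{L1}, uniqueness can be read from the one-point laws of $a\mapsto M^a$. One would like to drop \eqref{L1}, perhaps by using some other feature of these laws. We show that this is impossible, and that no nonintegrable tail can be allowed.

\begin{theo}\label{theo:sharp}
Let $V\geq1$ be any random variable with $\E V=\infty$. There are processes $X$ and $\tilde X$ on $\R$, with real continuous paths, such that
$$\arg\max(X)=\{0\}\quad\mbox{and}\quad\arg\max(\tilde X)=\{0,1\}\quad\mbox{a.s.},$$
while their tilted maxima satisfy
$$M^a\stackrel{dist.}{=}\tilde M^a\quad\mbox{for every }a\in\R\,.$$
Moreover, $M$ is uniform on $(0,1)$, and for $|a|\leq1/2$ both $M^a-M$ and $\tilde M^a-\tilde M$ are nonnegative and stochastically dominated by $V$.
\end{theo}

Consider the class of processes for which $M$ is finite and $M^a-M$ is stochastically dominated by $V$ for small $a$. By Theorems \ref{theo:crit} and \ref{theo:sharp}, \emph{the one-point laws decide uniqueness in this class if and only if $\E V<\infty$}. The same is true with $M^a$ in place of $M^a-M$ (subtract $1$ from both examples). If one tries to avoid moments by using bounded functions $\phi$, then both implications of the criterion fail (Remark \ref{rema:bounded}).

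We turn to the quantitative side. For $r,\eps>0$ define the twin peaks event
$$\TP(r,\eps):=\big\{X(z)\geq M-\eps\ \mbox{ for some $z$ with }|z-Z|\geq r\big\}\,.$$
In dimension one we can compute the largest probability of this event that is compatible with a given function $m$.

\begin{theo}\label{theo:twin}
Let $d=1$, assume \eqref{L1} with $\phi(x)=x$, and let $m$ be differentiable at $0$. Then
\begin{equation}\label{twin}
\P\big(\TP(r,\eps)\big)\leq\min\{1,p_++p_-\}\,,\quad\mbox{where}\quad p_\pm:=\inf_{a>\eps/r}\frac{m(\pm a)\mp am'(0)}{ar-\eps}\,.
\end{equation}
Conversely, given $r,\eps>0$ and any convex $m:\R\to\R$ that vanishes and is differentiable at $0$, there is a process with $\E(M^a-M)=m(a)$ for all $a$ for which \eqref{twin} is an equality.
\end{theo}

Taking $a=2\eps/r$ shows that $p_\pm\to0$ as $\eps\to0$, so \eqref{twin} is the optimal rate in the implication from differentiability to uniqueness.

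In dimension one, the criterion of \cite{Pi} says that the atoms of the measure $m''$ are the tilts at which ties have positive probability. The next result describes the whole measure, in any dimension. Define the \emph{margin} of the maximum by
$$K^a:=\inf_{z\neq Z^a}\frac{M^a-X^a(z)}{|z-Z^a|^2}\in[0,\infty]\,.$$
So $K\geq c$ means that $X(z)\leq M-c|z-Z|^2$ for all $z$, and $K=0$ if there is a tie. If the convex function $a\mapsto M^a$ is finite, then $Z^a$ is a subgradient of it. By Alexandrov's theorem \cite[Theorem 13.51]{RoWe}, the map $a\mapsto Z^a$ then has a symmetric nonnegative derivative $J^a$ at almost every $a$.

\begin{theo}\label{theo:laplace}
Assume that $X=-\infty$ outside a deterministic bounded set. Then, in the sense of distributions on $\R^d$,
\begin{equation}\label{laplace}
\Delta m(a)=\lim_{c\downarrow0}\frac{\P(K^a<c)}{2c}+\E\tr J^a\,.
\end{equation}
\end{theo}

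The first term is the density of near ties. The second accounts for the smooth motion of the maximizer, and it vanishes if, for instance, $a\mapsto Z^a$ a.s. takes countably many values.

An important application in \cite{Pi} concerns a continuous stationary process minus a parabola. Theorem 4 there gives \eqref{unique} and $\E Z=0$, provided that the maximum and the farthest maximizer are integrable. For this model the margin obeys an exact identity, which needs no moment assumption.

\begin{theo}\label{theo:stat}
Let $X(z)=A(z)-|z|^2$, $z\in\R^d$, where the process $A$ is stationary, or is real valued with stationary increments. Assume only that $M<\infty$ a.s. Then \eqref{unique} holds, $J$ exists a.s., and for every $c\in(0,1)$
\begin{equation}\label{identity}
\P(K\geq c)\ \geq\ \E\big(\det(I-2cJ)\,\1\{K\geq c\}\big)\ =\ (1-c)^d\,.
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] For $0<\eps<r^2$,
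\begin{equation}\label{twinstat}
\P\big(\TP(r,\eps)\big)\leq1-(1-\eps/r^2)^d\,.
\end{equation}
For every $d$ and $r$ there is a stationary $A$ with equality for all such $\eps$.
\item[(ii)] $\P(K\geq c)=(1-c)^d$ for all $c\in(0,1)$ if and only if $J=0$ a.s. In particular, $K$ is uniformly distributed on $(0,1)$ if $d=1$, $A$ is real valued and
\begin{equation}\label{rough}
\limsup_{x\downarrow0}\frac{A(x)-A(0)}{x}=\infty\quad\mbox{a.s.}
\end{equation}
\item[(iii)] If $A$ is stationary, then $\E(|Z|\mid M)<\infty$ and $\E(Z\mid M)=0$ a.s.
\end{enumerate}
\end{theo}

Two-sided Brownian motion satisfies $M<\infty$ and \eqref{rough}. So does the Airy$_2$ process, whose increments are locally absolutely continuous with respect to Brownian motion \cite{CoHa}. In both cases, therefore,
$$\inf_{z\neq Z}\frac{M-X(z)}{(z-Z)^2}\ \mbox{ is uniform on }(0,1)\,,\quad\mbox{and}\quad\P\big(\TP(r,\eps)\big)\leq\frac{\eps}{r^2}\,.$$
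Here $m(a)=a^2/4$, for which the best bound in Theorem \ref{theo:twin} is $\min\{1,2\eps/r^2\}$. Stationarity thus gains exactly a factor of two for small $\eps$.

Earlier estimates on near ties use the structure of a particular model. For the Airy process on a compact interval, Calvert, Hammond and Hegde \cite{CaHaHe} obtained a bound $\eps^{1-o(1)}$, and Dauvergne's bound on the Wiener density \cite{Da} removes the $o(1)$, with a constant depending on the interval. Twin peaks of the KPZ fixed point are studied in \cite{CHHM}. Ota \cite{Ot} proved sharp moment bounds for the near-maximizers of Gaussian processes. For Brownian motion minus a parabola they give $\P(\TP(r,\eps))\leq(12\eps+2\eps^2)/r$, which can be better than \eqref{twinstat} only when $r<1/12$.

Theorems \ref{theo:laplace} and \ref{theo:stat} rest on one deterministic change of variables (Lemma \ref{lem:prox}), namely Moreau's proximal map \cite{Mo}. We integrate the trace of its derivative in the first case and the determinant in the second. Estimating contact sets by sliding paraboloids is a classical idea, used in S{\l}odkowski's density estimate \cite{Sl} and in Jensen's lemma; see \cite{PaRe}. Formula \eqref{laplace} is in the spirit of Poltoratski's recovery of the singular part of a measure from the level sets of its Cauchy integral \cite{Po}.

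\section{Proofs}

We write $B_R$ for the closed ball of radius $R$ centered at the origin. In Lemmas \ref{lem:der} and \ref{lem:prox}, $X$ is a deterministic function.

\subsection{Theorem \ref{theo:crit}}
We begin with the standard extension of \cite[Lemma 1]{Pi} to $\R^d$.

\begin{lemm}\label{lem:der}
If $M^a<\infty$ for all $a$ near $0$, then $\arg\max(X)$ is nonempty and compact, and for every $v\in\R^d$
\begin{equation}\label{der}
\lim_{t\downarrow0}\frac{M^{tv}-M}{t}=\max_{z\in\arg\max(X)}v\cdot z\,.
\end{equation}
Equivalently, the subdifferential of $a\mapsto M^a$ at $0$ is $\conv\arg\max(X)$.
\end{lemm}

\begin{proof}
By convexity, $M^a\leq C$ on some ball $B_\delta$, and so $X(z)\leq C-\delta|z|$. Hence for small $t\geq0$ the sets $\arg\max(X^{tv})$ are nonempty, compact and uniformly bounded. For every $z\in\arg\max(X)$,
$$v\cdot z\leq\frac{M^{tv}-M}{t}\leq v\cdot Z^{tv}\,.$$
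It follows that $X(Z^{tv})=M^{tv}-tv\cdot Z^{tv}\to M$ as $t\downarrow0$. By upper semicontinuity, every limit point of $Z^{tv}$ belongs to $\arg\max(X)$, and \eqref{der} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crit}]
By \eqref{L1}, almost surely $M^a$ is finite at the vertices of a small cube centered at $0$, and therefore on the cube. So Lemma \ref{lem:der} applies. The function $G(a):=\phi(M^a)-\phi(M)$ is convex and vanishes at $0$. Thus, for small $v$ and $0<t\leq1$,
$$-G(-v)_+\leq G(tv)/t\leq G(v)_+\,,$$
and both bounds are integrable. Hence $m_\phi$ is finite and convex near $0$, and Fubini's theorem gives \eqref{mphi}. By \eqref{der} and dominated convergence, the one-sided directional derivatives of $m_\phi$ are
$$m_\phi'(0;v)=\E\Big(\phi'(M)\max_{z\in\arg\max(X)}v\cdot z\Big)\,.$$
A convex function is differentiable at $0$ if and only if its partial derivatives exist there, that is, $m_\phi'(0;e_i)+m_\phi'(0;-e_i)=0$ for each coordinate vector $e_i$. This sum is the mean of $\phi'(M)$ times the width of $\arg\max(X)$ in the direction $e_i$. Since $\phi'>0$, all $d$ sums vanish if and only if \eqref{unique} holds. The last display then gives the gradient.
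\end{proof}

\subsection{Theorem \ref{theo:sharp}}
Think of $M^a$ as the position of a particle at time $a$, so that $Z^a$ is its velocity. We will build a cloud of particles, all initially at rest, which on $[0,1]$ has the same density as a cloud moving at unit speed. The particles are launched one by one, and those launched early are rare and fast.

\begin{lemm}\label{lem:cloud}
Let $V\geq1$ with $\E V=\infty$. There are random variables $W\geq1$ and $\Theta\in(0,1)$, with $W$ stochastically dominated by $V$, that have the following property. If $U$ is uniform on $(0,1)$ and independent of $(W,\Theta)$, and
$$L(a):=\max\{U,\ \Theta U+aW\}\,,$$
then
\begin{equation}\label{cloud}
\P\big(L(a)\leq x\big)=(x-a_+)_+\quad\mbox{for all }a\in\R\mbox{ and }x\in[0,1]\,.
\end{equation}
\end{lemm}

\begin{proof}
The measure $\nu(dy):=\delta_1(dy)+y\1\{y>1\}\P(V\in dy)$ is locally finite and has infinite mass. For $u\geq0$ let
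$$w(u):=\inf\{y\geq1:\nu([1,y])>u\}\quad\mbox{and}\quad s(u):=1/w(u)\,.$$
Then $w$ maps Lebesgue measure to $\nu$. The function $s$ is positive and nonincreasing, equals $1$ on $[0,1)$, and tends to $0$. Therefore, for every continuous nondecreasing $\psi$ on $[0,1]$ with $\psi(0)=0$,
\begin{equation}\label{telescope}
\int_0^\infty\big(\psi(s(u))-\psi(s(u+1))\big)\,du=\int_0^1\psi(s(u))\,du=\psi(1)\,.
\end{equation}
In particular $g(u):=s(u)-s(u+1)$ is a probability density. Let $N$ have density $g$, and set
$$W:=w(N)\quad\mbox{and}\quad\Theta:=g(N)/s(N)\,.$$
Then $0<\Theta<1$ a.s., and for $y\geq1$
$$\P(W>y)\leq\int_0^\infty\frac{\1\{w(u)>y\}}{w(u)}\,du=\int_{(y,\infty)}\frac{\nu(dt)}{t}=\P(V>y)\,.$$

For $a\leq0$ we have $L(a)=U$, and \eqref{cloud} is clear. For $a>0$ and $x\in[0,1]$, conditioning on $N$ gives
\begin{align*}
\P\big(L(a)\leq x\big)&=\E\min\Big\{x,\frac{(x-aW)_+}{\Theta}\Big\}=\int_0^\infty\min\big\{xg(u),(xs(u)-a)_+\big\}\,du\\
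&=\int_0^\infty\big((xs(u)-a)_+-(xs(u+1)-a)_+\big)\,du\,.
\end{align*}
For the last step, consider separately $a\leq xs(u+1)$ and $a>xs(u+1)$. Now apply \eqref{telescope} with $\psi(t)=(xt-a)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Let $T:=(1-\Theta U)/W>0$, so that $\Theta U+aW=1+W(a-T)$. Since $L(a)\leq1$ if and only if $a\leq T$, formula \eqref{cloud} with $x=1$ shows that $T$ is uniform on $(0,1)$. Define
$$\tilde L(a):=\max\{1-T+a_+,\ 1+W(a-T)\}\,.$$
Recall that $W\geq1$. If $a\geq T$, then $L(a)=\tilde L(a)=1+W(a-T)\geq1$. If $a<T$, then both $L(a)$ and $\tilde L(a)$ lie in $(0,1)$, and $\tilde L(a)=1-T+a_+$. Hence the events $\{L(a)\leq x\}$ and $\{\tilde L(a)\leq x\}$ coincide for $x\geq1$, while for $0\leq x<1$
$$\P\big(\tilde L(a)\leq x\big)=\P(T\geq1+a_+-x)=(x-a_+)_+\,.$$
By \eqref{cloud}, $L(a)$ and $\tilde L(a)$ have the same law for every $a$.

Now put
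\begin{align*}
X(z)&:=\max\{U-z^2,\ \Theta U-(z-W)^2\}\,,\\
\tilde X(z)&:=\max\{1-T-z^2,\ 1-T-(z-1)^2,\ \Theta U-(z-W)^2\}\,.
\end{align*}
Since $\max_z\{az-(z-p)^2\}=ap+a^2/4$, we have
$$M^a=L(a)+a^2/4\quad\mbox{and}\quad\tilde M^a=\tilde L(a)+a^2/4\,,$$
and these have the same law. As $\Theta U<U$, the only maximizer of $X$ is $0$. As $\Theta U=1-WT\leq1-T$, with equality only if $W=1$, the maximizers of $\tilde X$ are exactly $0$ and $1$. Finally $M=U$, and both $M^a-M$ and $\tilde M^a-\tilde M$ lie between $0$ and $a_+W+a^2/4$, which is at most $W$ for $|a|\leq1/2$.
\end{proof}

\begin{rema}\label{rema:bounded}
Call $\phi$ a truncation if it is smooth and $\phi'$ has compact support. The process $X$ above has a unique maximizer. Yet if $\phi'$ is supported in $(0,1)$, then \eqref{cloud} gives
$$\E\phi(M^a)-\E\phi(M)=a_+\big(\phi(1)-\phi(0)\big)+O(a^2)\,,$$
which has a corner at $0$ whenever $\phi(1)\neq\phi(0)$.

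In the other direction, there is a process with two maximizers a.s. for which $\E\phi(M^a)$ is differentiable at $0$ for every truncation. Let $\rho$ be the standard normal density, and let $h(\zeta):=i(\zeta+i)^{-1/2}$ for $\operatorname{Im}\zeta\geq0$, with the principal branch. On the real line write $h/\rho=\kappa+i\sigma$, and note that $\kappa,\sigma>0$. Take $M$ with density $\rho$ and an independent standard Cauchy variable $C$, and set
$$X(z):=M-\min_\pm\big(z-\sigma(M)C\pm\kappa(M)\big)^2\,.$$
There are two maximizers, and $M^a=M+a\sigma(M)C+|a|\kappa(M)+a^2/4$. Let $u$ be the bounded harmonic extension of $\phi$ to the upper half-plane. Averaging over $C$,
$$\E\phi(M^a)=\int_\R u\big(x+|a|h(x)/\rho(x)\big)\rho(x)\,dx+O(a^2)\,.$$
The function $f:=u_x-iu_y$ is given by $f(\zeta)=(\pi i)^{-1}\int\phi'(t)(t-\zeta)^{-1}dt$. It is holomorphic, continuous up to the boundary, and $O(1/|\zeta|)$ at infinity. Hence
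$$|u(x+\zeta)-u(x)|\leq C_\phi|\zeta|/(1+|x|)\quad\mbox{for }x\in\R,\ \operatorname{Im}\zeta\geq0\,;$$
use the bound on $f$ if $|\zeta|\leq(1+|x|)/2$, and the boundedness of $u$ otherwise. By dominated convergence,
$$\lim_{a\to0}\frac{\E\phi(M^a)-\E\phi(M)}{|a|}=\operatorname{Re}\int_\R f(x)h(x)\,dx\,.$$
The integral vanishes by Cauchy's theorem, because $fh=O(|\zeta|^{-3/2})$.
\end{rema}

\subsection{Theorem \ref{theo:twin}}
The bound is Markov's inequality. To attain it, we split $m$ into convex pieces and distribute them over disjoint events.

\begin{proof}[Proof of Theorem \ref{theo:twin}]
By Theorem \ref{theo:crit}, the maximizer is unique and $\E Z=m'(0)$. Let $a>\eps/r$. The variable $M^a-M-aZ$ is nonnegative, and it is at least $ar-\eps$ if $X(z)\geq M-\eps$ for some $z\geq Z+r$. So the latter event has probability at most $p_+$. Points $z\leq Z-r$ are treated in the same way, and \eqref{twin} follows.

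For the converse we may assume $m'(0)=0$, since translating $X$ adds a linear function to $m$. Choose $q_\pm\in[0,p_\pm]$ with $q_++q_-=\min\{1,p_++p_-\}$. Write $m_\pm(b):=m(\pm b)$ for $b\geq0$, and define nonnegative convex functions on $\R$ by
$$f_\pm(a):=\int_0^{a_+}\min\{m_\pm'(b)/q_\pm,\ r\}\,db\,,$$
with $f_\pm:=0$ if $q_\pm=0$. If $q_\pm>0$, then
\begin{equation}\label{fbound}
f_\pm(a)\geq ar-\eps\quad\mbox{for all }a\in\R\,.
\end{equation}
Indeed, this is clear for $a\leq0$. For $a\geq0$, as long as $m_\pm'\leq q_\pm r$ we have $f_\pm=m_\pm/q_\pm$, and \eqref{fbound} holds because $q_\pm\leq p_\pm$. From then on, $f_\pm$ has slope $r$.

The remainder $g(a):=m(a)-q_+f_+(a)-q_-f_-(-a)$ is also nonnegative and convex, since for $b>0$ the derivative of $g(\pm b)$ is $(m_\pm'(b)-q_\pm r)_+$. Take disjoint events $E_\pm$ of probabilities $q_\pm$, and let
$$G(a):=g(a)+\1_{E_+}f_+(a)+\1_{E_-}f_-(-a)\,,\qquad X(z):=\inf_{a\in\R}\{G(a)-az\}\,.$$
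By convex duality $M^a=G(a)$, so $M=0$ and $\E(M^a-M)=m(a)$. Since $G\geq0$ we have $X(0)=0$, and by Theorem \ref{theo:crit} the unique maximizer is $Z=0$. By \eqref{fbound}, $X(\pm r)\geq-\eps$ a.s. on $E_\pm$. Hence $\P(\TP(r,\eps))\geq q_++q_-$.
\end{proof}

\subsection{Theorem \ref{theo:laplace}}
Fix $c>0$ and suppose that the convex function
\begin{equation}\label{F}
F(b):=\sup_z\{X(z)+c|z|^2+b\cdot z\}
\end{equation}
is finite on $\R^d$. Then $M^a\leq F(a)$ is finite as well. Let $S(b)$ be the set of maximizers in \eqref{F}. By Lemma \ref{lem:der}, the subdifferential of $F$ is $\partial F(b)=\conv S(b)$. Moreau's theorem \cite{Mo}, applied to $2cF$, states that for each $a\in\R^d$ there is exactly one pair $(b,y)=(b_c(a),y_c(a))$ with
\begin{equation}\label{moreau}
a=b+2cy\quad\mbox{and}\quad y\in\partial F(b)\,,
\end{equation}
and that $b_c$ and $2cy_c$ are $1$-Lipschitz gradients of convex functions. In particular, for almost every $a$ the derivative $Dy_c(a)$ exists and is symmetric, with eigenvalues in $[0,1/(2c)]$.

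\begin{lemm}\label{lem:prox}
Let $N_c:=\{a:K^a<c\}$.
\begin{enumerate}
\item[(a)] For every $a\notin N_c$ we have $y_c(a)=Z^a$, and for almost every $a\notin N_c$ we have $Dy_c(a)=J^a$.
\item[(b)] For almost every $a\in N_c$, the number $1/(2c)$ is an eigenvalue of $Dy_c(a)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Expanding the square shows that, for any $a,y\in\R^d$,
\begin{equation}\label{equiv}
X^a(z)+c|z-y|^2\leq X^a(y)\ \mbox{ for all }z\quad\Longleftrightarrow\quad y\in S(a-2cy)\,.
\end{equation}
The left side says precisely that $K^a\geq c$ and $y=Z^a$. So if $K^a\geq c$, then $(a-2cZ^a,Z^a)$ solves \eqref{moreau}, and $y_c(a)=Z^a$. Two maps that agree on a measurable set have the same derivative at each density point of the set where both are differentiable. This proves (a).

Let $a\in N_c$, and let $(b,y)$ solve \eqref{moreau}. By \eqref{equiv}, $y\notin S(b)$, so $y$ is not an extreme point of $\conv S(b)$. Hence there is $v\neq0$ with $y+tv\in\partial F(b)$ for $|t|\leq1$. By uniqueness in \eqref{moreau}, $y_c(a+2ctv)=y+tv$ for $|t|\leq1$. Thus $Dy_c(a)v=v/(2c)$ whenever the derivative exists.
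\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:laplace}]
Let $X=-\infty$ outside $B_\rho$, and let $f$ be a smooth function supported in $B_R$. Fix a realization of $X$. Then $F$ is finite for every $c$, and $y_c(a)$ and $Z^a$ lie in $B_\rho$. Since $y_c$ is monotone, the Lipschitz map $a\mapsto a+y_c(a)$ is injective. The area formula gives
$$\int_{B_R}\det(I+Dy_c)\,da\leq\vol(B_{R+\rho})=:\Lambda\,.$$
By Lemma \ref{lem:prox}, almost everywhere on $N_c$ we can write $\tr Dy_c=1/(2c)+\sigma_c$, where $\sigma_c\geq0$ is the sum of the other $d-1$ eigenvalues. There the determinant is at least $(1+\sigma_c)/(2c)$. Almost everywhere outside $N_c$ it is at least $\tr J^a$. Therefore
\begin{equation}\label{area}
\frac1{2c}\int_{B_R\cap N_c}(1+\sigma_c)\,da+\int_{B_R\setminus N_c}\tr J^a\,da\leq\Lambda\,.
\end{equation}
As $c\downarrow0$, it follows that $\vol(B_R\cap N_c)\to0$ and $\int_{B_R\cap N_c}\sigma_c\,da\to0$. Hence $\int_{B_R}\tr J^a\,da\leq\Lambda$, and $y_c(a)\to Z^a$ in $L^1(B_R)$ by Lemma \ref{lem:prox}(a). Integration by parts gives
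$$-\int\nabla f\cdot y_c\,da=\frac1{2c}\int_{N_c}f\,da+\int_{N_c}f\sigma_c\,da+\int_{\R^d\setminus N_c}f\tr J^a\,da\,.$$
Since $Z^a=\nabla_aM^a$ almost everywhere, in the limit we obtain
$$\int(M^a-M)\,\Delta f\,da=\lim_{c\downarrow0}\frac1{2c}\int_{N_c}f\,da+\int f\tr J^a\,da\,.$$
By \eqref{area}, both terms on the right are bounded by the constant $\Lambda\sup|f|$, uniformly in $c$. Taking expectations and using bounded convergence, we get \eqref{laplace}.
\end{proof}

\subsection{Theorem \ref{theo:stat}}
As in \cite{Pi}, the starting point is that a tilt of the parabola is a shift:
\begin{equation}\label{shift}
X^{2\beta}(\beta+x)=A(\beta+x)-|x|^2+|\beta|^2\,.
\end{equation}
It shows that $M^a<\infty$ a.s. for each $a$. By convexity, a.s. this holds for all $a$ at once, so $Z^a$ is well defined by Lemma \ref{lem:der}. Maximizers and margins are not affected by additive constants. Hence, under either hypothesis on $A$, \eqref{shift} shows that
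$$a\mapsto(Z^a-a/2,\ K^a)$$
is a stationary random field. Since $J^a$ exists for almost every $a$, Fubini's theorem shows that $J$ exists a.s. Moreover, the law of $(K^a,J^a)$ does not depend on $a$. The next lemma takes the place of moment assumptions.

\begin{lemm}\label{lem:growth}
Fix $c\in(0,1)$. Almost surely, the function $F$ in \eqref{F} is finite, and
\begin{equation}\label{volume}
\lim_{R\to\infty}\frac{\vol(b_c(B_R))}{\vol(B_R)}=(1-c)^d\,.
\end{equation}
\end{lemm}

\begin{proof}
We first show that $Z^a=a/2+o(|a|)$ as $|a|\to\infty$. By Wiener's ergodic theorem \cite[Chapter 10]{Ka}, the fraction of $B_R$ on which $|Z^a-a/2|>n$ converges a.s., as $R\to\infty$, to a limit $\eta_n$ with mean $\P(|Z|>n)$. Hence $\eta_n\downarrow0$ a.s. Fix such a realization, take $\delta\in(0,1)$, and choose $n$ with $\eta_n<(\delta/4)^d$. For large $|a|$, every ball of radius $\delta|a|$ inside $B_{4|a|}$ contains a point $a'$ with $|Z^{a'}-a'/2|\leq n$.

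Write $Z^a-a/2=|Z^a-a/2|\,e$ with $|e|=1$, and use the ball centered at $a+2\delta|a|e$. Then $e\cdot(a'-a)\geq\delta|a|$ and $|a'-a|\leq3\delta|a|$. Subgradients are monotone, so $(Z^{a'}-Z^a)\cdot(a'-a)\geq0$. Therefore
\begin{align*}
\delta|a|\,|Z^a-a/2|&\leq(Z^a-a/2)\cdot(a'-a)\\
&\leq(Z^{a'}-a/2)\cdot(a'-a)\leq\big(n+\tfrac32\delta|a|\big)\,3\delta|a|\,.
\end{align*}
As $\delta$ is arbitrary, $Z^a=a/2+o(|a|)$. Since $Z^a$ is locally bounded, we also get
$$M^a=M+\int_0^1a\cdot Z^{ta}\,dt=|a|^2/4+o(|a|^2)\,.$$

Now $X\leq M$ and $X(z)\leq M^{2z}-2|z|^2=-|z|^2+o(|z|^2)$. This shows that $F$ is finite, and it gives the upper bound in
$$F(b)=\frac{|b|^2}{4(1-c)}+o(|b|^2)\,.$$
For the lower bound, take $z=Z^a$ in \eqref{F} with $a=b/(1-c)$, and use $X(Z^a)=M^a-a\cdot Z^a$.

The convex functions $F(R\,\cdot)/R^2$ thus converge to a differentiable limit, so their subgradients converge locally uniformly \cite[Theorem 24.5]{Ro}. That is, $y=b/(2(1-c))+o(|b|)$, uniformly over $y\in\partial F(b)$. By \eqref{moreau}, the preimage of $b$ under $b_c$ is the nonempty set $b+2c\,\partial F(b)$. These sets are locally bounded, and all their points equal $b/(1-c)+o(|b|)$. Hence, for each small $\delta>0$ and all large $R$,
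$$B_{(1-c-\delta)R}\subseteq b_c(B_R)\subseteq B_{(1-c+\delta)R}\,,$$
which proves \eqref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:stat}]
The function $F$ is differentiable almost everywhere, so almost every $b$ has exactly one preimage under $b_c$. By Lemma \ref{lem:prox}, the matrix $Db_c=I-2cDy_c$ is singular almost everywhere on $N_c$, and equals $I-2cJ^a$ almost everywhere outside $N_c$. Its eigenvalues lie in $[0,1]$. The area formula therefore gives
$$\vol(b_c(B_R))=\int_{B_R}\det(I-2cJ^a)\,\1\{K^a\geq c\}\,da\,,$$
with an integrand in $[0,1]$ whose law does not depend on $a$. Divide by $\vol(B_R)$, take expectations and let $R\to\infty$. By \eqref{volume} and bounded convergence we obtain \eqref{identity}. Letting $c\downarrow0$ gives $K>0$ a.s., which implies \eqref{unique}.

\smallskip
(i) On $\TP(r,\eps)$ we have $K\leq\eps/r^2$. So \eqref{twinstat} follows from \eqref{identity} by letting $c\downarrow\eps/r^2$. For equality, let $U$ be uniform on $[-1/2,1/2]^d$, and let $A=0$ on $r(\mathbb Z^d+U)$ and $A=-\infty$ elsewhere. Then $Z=rU$, and
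$$M-\sup_{|z-Z|\geq r}X(z)=r^2\min_{1\leq i\leq d}(1-2|U_i|)\,.$$
The variables $1-2|U_i|$ are independent and uniform on $(0,1)$, so \eqref{twinstat} is an equality.

\smallskip
(ii) Almost surely on $\{K\geq c\}$, the symmetric matrix $I-2cJ$ has eigenvalues in $[0,1]$. So the inequality in \eqref{identity} is an equality if and only if $J=0$ a.s. on $\{K\geq c\}$. Since $K>0$ a.s., the first claim follows.

Now let $d=1$ and assume \eqref{rough}. By Fubini's theorem, a.s. the upper right Dini derivative of $A$ is $+\infty$ at almost every $z$. Such a point cannot maximize any $X^a$, so the set $\{Z^a:a\in\R\}$ is Lebesgue null. By Lemma \ref{lem:prox}(a), the Lipschitz map $y_c$ sends $\R\setminus N_c$ into this set. The area formula then gives $J^a=y_c'(a)=0$ for almost every $a\notin N_c$. By stationarity, $J=0$ a.s. on $\{K\geq c\}$. Hence $\P(K\geq c)=1-c$ for every $c\in(0,1)$.

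\smallskip
(iii) Fix a coordinate $i$, and put
$$Y(t):=M^{2te_i}-t^2\quad\mbox{and}\quad\xi(t):=e_i\cdot Z^{2te_i}-t\,.$$
Then $Y$ is locally Lipschitz and $Y'=2\xi$ almost everywhere. By \eqref{shift} and the stationarity of $A$, the pair $(Y(t),\xi(t))$ has the law of $(M,Z_i)$ for every $t$. Let $t_0$ minimize the convex function $Y(t)+t^2$ over $[0,1]$. Almost everywhere on $(0,t_0)$ we have $Y'\leq0$. Almost everywhere on $(t_0,1)$ we have $Y'\geq-2$, and so $|Y'|\leq Y'+4$. For a continuous $f\geq0$ with compact support, it follows that
$$\int_0^1f(Y)|Y'|\,dt\leq2\int_\R f+4\sup f\,.$$
Taking expectations, $\E(f(M)|Z_i|)<\infty$. Let $\Phi$ be a primitive of $f$; it is bounded. By Fubini's theorem,
$$2\,\E\big(f(M)Z_i\big)=\E\int_0^1f(Y)Y'\,dt=\E\Phi(Y(1))-\E\Phi(Y(0))=0\,.$$
Thus the measures $\E((Z_i)_+;M\in\cdot\,)$ and $\E((Z_i)_-;M\in\cdot\,)$ are locally finite and equal, which proves (iii).
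\end{proof}

\end{document}
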